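\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[MCF with critical transport and forcing terms]{Existence of weak solutions for mean curvature flow with critical transport and forcing terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider hypersurfaces moving by mean curvature together with a transport term and a forcing term in $L^q_tW^{1,p}_x$. We construct global weak solutions in every dimension, including the scaling-critical case $d/p+2/q=2$. They satisfy Brakke's inequality, and the motion law holds on the phase boundary with no factor depending on the multiplicity. Counterexamples show that our range of exponents is optimal. In particular, a supercritical transport term can make the area blow up in finite time.
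\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and write $\Omega=\mathbb{T}^d=(\R/\mathbb{Z})^d$. Given a vector field $u$ and a function $g$ on $\Omega\times(0,\infty)$, we look for sets $U_t\subset\Omega$ whose boundaries $M_t$ move by
\begin{equation}\label{mcf}
v=h+(u\cdot\nu+g)\nu\qquad\text{on }M_t,\ t>0.
\end{equation}
Here $v$, $h$ and $\nu$ are the normal velocity, the mean curvature vector and the inner unit normal. The transport term $u$ comes from two-phase fluids and the forcing term $g$ from crystal growth. We ask how rough they may be.

For $u=0$ and $g=0$, global weak solutions were constructed as varifolds in \cite{brakke,ilmanen93,ilmanen94,kim-tonegawa} and as level sets in \cite{cgg,es1}. Now let $u$ and $g$ lie in $L^q_tW^{1,p}_x$. Under parabolic rescaling by $\lambda$, the norms of their gradients are multiplied by $\lambda^{2-d/p-2/q}$. The problem is therefore called subcritical, critical or supercritical according as $d/p+2/q$ is less than, equal to or greater than $2$.

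In the subcritical case with $g=0$ and $2<q<\infty$ (and $p\ge4/3$ if $d=2$), Takasao and Tonegawa \cite{takasao-tonegawa} obtained Brakke flows in all dimensions, extending \cite{lst}. For $g\ne0$ and $d=2,3$, Mugnai and R\"oger \cite{mr11} obtained $L^2$-flows when $u,g\in L^2_tL^\infty_x$. Takasao \cite[Theorem 3.5]{takasao} then treated $u$ and $g$ in the range of \cite{takasao-tonegawa}, again for $d=2,3$. His $L^2$-flow has the velocity
\begin{equation}\label{averaged}
v=h+u^\perp+\frac1\theta\,g\nu ,
\end{equation}
where $\theta$ is the multiplicity. This agrees with \eqref{mcf} only where $\theta=1$ or $g=0$. Brakke's inequality is left open there, because the limit of the product $g\,\nu\cdot h$ is not identified \cite[Remark 3.7]{takasao}.

To our knowledge, the only existence theorem in a critical space is that of Liu and Tonegawa \cite{liu-tonegawa}, with a complement by Tashiro \cite{tashiro}. It concerns $d=2$, $g=0$ and $u\in L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$, and it rests on a density estimate special to curves. Liu and Tonegawa also state the expectation that, in the supercritical case, the area does not remain finite in general. In another direction, \cite{klt} studies generic level sets for drifts given by semiconcave weights.

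In this paper we prove existence for all $d\ge2$ in the subcritical and critical cases. The solutions satisfy Brakke's inequality, and we remove the factor $1/\theta$ from \eqref{averaged}. We also confirm the expectation of Liu and Tonegawa. For $g=0$ this decides the existence problem for every pair $(p,q)\in[1,\infty]^2$. For $g\ne0$ the single pair $(p,q)=(d,2)$ remains open.

We do not use a phase field. As in Evans and Spruck \cite{es1,es4}, we approximate by smooth graphs in $\Omega\times\R$, and we return to $\Omega$ as in Ilmanen \cite{ilmanen94}. There are four further ingredients.

First, following \cite{lst,takasao-tonegawa}, we combine Huisken's monotonicity formula with the Meyers--Ziemer inequality. The result is a Volterra inequality for the density ratio. At the critical exponents we do not obtain a bound in $L^\infty_t$, but the Hardy--Littlewood--Sobolev inequality gives one in $L^m_t$ for every finite $m$, and this is enough.

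Second, we express $g\,\nu\cdot h$ through $g\,\nu\cdot v$. The latter is linear in $\partial_t\chi_{U_t}$ and so passes to the limit. This yields Brakke's inequality.

Third, near a typical point of the phase boundary we trap the flow between two flows that have the same $u$ and $g$ and consist of one sheet. This shows that $g=0$ almost everywhere on the part of the phase boundary where $\theta\ge2$. The stationary analogue is due to Sch\"atzle \cite{schatzle01} and to R\"oger and Tonegawa \cite{roger-tonegawa}, and the idea of using comparison surfaces comes from their work.

Fourth, for the counterexample we wind up a hypersurface at a very small scale, where a supercritical norm hardly sees it. We then inflate it at a cost that does not depend on the number of turns.

Section 2 contains the definitions and Section 3 the main results, which are proved in Section 4. Section 5 collects the tools from geometric measure theory.

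\section{Notation and definitions}

Functions and measures on $\Omega$ or $\Omega\times\R$ are extended periodically when convenient. We write $X=(x,z)\in\R^d\times\R$, $x=(x',x_d)$ and $\jp{x}=(1+|x|^2)^{1/2}$. Balls in $\R^d$ and $\R^{d+1}$ are denoted by $B_r(x)$ and $\BB_r(X)$. For a measure $\sigma$ on $\R^{d+1}$ we put
\[
D(\sigma)=\sup_{X,\ 0<r\le1}\frac{\sigma(\BB_r(X))}{r^d},\qquad
D'(\sigma)=\sup_{X,\ 0<r\le1}\frac{\sigma(\BB_r(X))}{r^{d-1/2}} .
\]
For $Y\in\R^{d+1}$ and $s>0$ let $\rho_{Y,s}(X)=(4\pi s)^{-d/2}e^{-|X-Y|^2/4s}$.

We refer to \cite{allard,simon} for varifolds. A measure $\mu=\theta\Hm^n\lfloor_M$ is $n$-integral if $M$ is countably $n$-rectifiable and $\theta$ is integer-valued. Its approximate tangent plane, and the projection onto that plane, are denoted by $T_x\mu$, and $u^\perp=u-T_x\mu(u)$. The generalized mean curvature $h$ is defined by $\int\dv_{T_x\mu}\Phi\,d\mu=-\int h\cdot\Phi\,d\mu$ for all $\Phi\in C^1_c$.

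For a set $U$ of finite perimeter, $\nu$ denotes the inner unit normal on the reduced boundary $\partial^*U$. \emph{We set $\nu=0$ off $\partial^*U$.} Sobolev functions are identified with their precise representatives, which are defined $\Hm^{d-1}$-a.e.

\begin{definition}\label{def}
Let $\{\mu_t\}_{t\in[0,T]}$ be Radon measures on $\Omega$, let $\{U_t\}_{t\in[0,T]}$ be sets of finite perimeter, and put $d\mu=d\mu_t\,dt$. The pair is a \emph{weak solution} of \eqref{mcf} with initial set $U_0$ if the following hold.
\begin{enumerate}
\item[(a)] $\mu_0=\|\nabla\chi_{U_0}\|$, $\|\nabla\chi_{U_t}\|\le\mu_t$ for all $t$, and $t\mapsto\chi_{U_t}$ is continuous in $L^1(\Omega)$.
\item[(b)] $\sup_t\mu_t(\Omega)<\infty$. For a.e.\ $t$ the measure $\mu_t$ is $(d-1)$-integral and has a generalized mean curvature $h$. Moreover $h,u^\perp,g\nu\in L^2(\mu)$.
\item[(c)] With $v=h+u^\perp+g\nu$, for all $0\le t_1<t_2\le T$ and $0\le\phi\in C^1(\Omega\times[0,T])$,
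\begin{equation}\label{brakke}
\int_\Omega\phi\,d\mu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int_\Omega\partial_t\phi+(\nabla\phi-\phi h)\cdot v\,d\mu_tdt .
\end{equation}
\item[(d)] For all $0\le t_1<t_2\le T$ and $\phi\in C^1(\Omega\times[0,T])$,
\[
\int_{U_t}\phi\,dx\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{U_t}\partial_t\phi\,dxdt-\int_{t_1}^{t_2}\!\!\int_{\partial^*U_t}\phi\,(h\cdot\nu+u\cdot\nu+g)\,d\Hm^{d-1}dt .
\]
\end{enumerate}
It is \emph{global} if it is defined for $t\ge0$ and these conditions hold for every $T$.
\end{definition}

For $g=0$ this is the generalized BV flow of \cite{stuvard-tonegawa,tashiro}. Condition (d) says that the phase boundary moves exactly by \eqref{mcf}, and it excludes sudden vanishing of $U_t$.

Following \cite{mr08}, we call $\{\mu_t\}$ an \emph{$L^2$-flow} with velocity $v\in L^2(\mu)$ if the slices are as in (b), $v\perp T_x\mu_t$ a.e., and
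$|\int\partial_t\phi+\nabla\phi\cdot v\,d\mu|\le C_T\|\phi\|_\infty$ for all $\phi\in C^1_c(\Omega\times(0,T))$.

\section{Main results}

The exponents $p,q\in[1,\infty]$ will be subject to
\begin{equation}\label{range}
\frac dp+\frac2q\le2,\qquad q\ge2,\qquad p>\frac d2,\qquad p\ge\frac{2d}{d+1}.
\end{equation}
For $2<q<\infty$ this just means $d/p+2/q\le2$, with $p\ge4/3$ if $d=2$.

\begin{theorem}\label{thm-exist}
Let $d\ge2$, assume \eqref{range}, and let
\[
u\in L^q_{loc}([0,\infty);(W^{1,p}(\Omega))^d),\qquad g\in L^q_{loc}([0,\infty);W^{1,p}(\Omega)).
\]
If $(p,q)=(d,2)$, assume also that $g=0$. Let $U_0\subset\Omega$ have finite perimeter, and suppose that for some $D_0\ge1$,
\[
\|\nabla\chi_{U_0}\|(B_r(x))\le D_0r^{d-1}\qquad\text{for all }x\text{ and }0<r\le1.
\]
Then \eqref{mcf} has a global weak solution with initial set $U_0$ and the following further properties.
\begin{enumerate}
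\item $\{\mu_t\}$ is an $L^2$-flow with velocity $h+u^\perp+g\nu$, and $\chi_{U_t}\in C^{1/2}_{loc}([0,\infty);L^1(\Omega))$.
\item For a.e.\ $t$, we have $g(\cdot,t)=0$ at $\Hm^{d-1}$-a.e.\ point of $\partial^*U_t$ where the multiplicity $\theta$ of $\mu_t$ is at least $2$.
\item If $(p,q)\ne(d,2)$, then $t\mapsto\sup_{x,\,r\le1}r^{1-d}\mu_t(B_r(x))$ belongs to $L^m_{loc}([0,\infty))$ for every $m<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-sharp}
Let $d\ge2$, $T>0$ and $g=0$, and suppose that $(p,q)\in[1,\infty]^2$ does not satisfy \eqref{range}. Then there are a smooth set $U_0$ and a field $u\in L^q(0,\infty;(W^{1,p}(\Omega))^d)$ for which no pair on $[0,T]$ satisfies (a)--(c) of Definition \ref{def}.

If $d/p+2/q>2$ or $(p,q)=(d/2,\infty)$, the reason is blow-up of the area. There is $T^*<T$ such that $u$ is smooth except at one point at time $T^*$, and every pair that satisfies (a)--(c) on compact subintervals of $[0,T^*)$ has
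\[
\int_0^{T^*}\Hm^{d-1}(\partial^*U_t)\,dt=\infty .
\]
If $d/p+2/q>2$, the norm of $u$ can be taken arbitrarily small.
\end{theorem}

\begin{remark}
If $g\neq0$ is constant and $u=0$, a plane of multiplicity three moving with speed $g/3$ satisfies \eqref{averaged}. Property (2) shows that such flows do not arise from our construction. We do not prove that $\theta=1$.
\end{remark}

\begin{remark}
For $d=p=q=2$, Theorem \ref{thm-exist} needs only $u\in L^2_tW^{1,2}_x$, without the $L^\infty_tL^2_x$ bound of \cite{liu-tonegawa}. On the other hand, \cite{liu-tonegawa} allows networks in $\R^2$ and needs no initial density bound. We make no claim about the convergence of the Allen--Cahn model of \cite{takasao}.
\end{remark}

\section{Proof of main theorems}

Until Section \ref{sec-sharp} we work under the assumptions of Theorem \ref{thm-exist}, and we put $f=(u,g)$. After lowering $p$ and $q$, we are in one of three cases:
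\begin{enumerate}
\item[(A)] $2<q<\infty$, $\frac{2d}{d+1}\le p<d$ and $\frac dp+\frac2q=2$;
\item[(B)] $q=2$ and $d<p<\infty$;
\item[(C)] $q=2$, $p=d$ and $g=0$.
\end{enumerate}
Choose numbers $1\ge\tau_k\downarrow0$ and smooth $f^k=(u^k,g^k)$ with $f^k=0$ for $t\le\tau_k$ and $\|f^k-f\|_{L^q(0,k;W^{1,p})}\le2^{-k}$. In case (C) take $g^k=0$. Then
\[
F(t):=1+\Big(\|f(\cdot,t)\|_{W^{1,p}}+\sum_k\|(f^k-f)(\cdot,t)\|_{W^{1,p}}\Big)^2\in L^{q/2}_{loc}([0,\infty)).
\]
Estimates are stated on an arbitrary interval $[0,T]$. Constants may depend on $T$ and the data, but not on $k$.

\subsection{Approximation by graphs}\mbox{}\\[0.2cm]
A \emph{$k$-flow} is a smooth solution on $\Omega\times[t_1,\infty)$ of
\begin{equation}\label{graph}
w_t=\Big(\delta_{ij}-\frac{w_iw_j}{1+|\nabla w|^2}\Big)w_{ij}-u^k\cdot\nabla w-g^k\sqrt{1+|\nabla w|^2}.
\end{equation}
Every smooth initial function generates a unique $k$-flow. Indeed, differentiating \eqref{graph} shows that $y=1+|\nabla w|^2$ satisfies
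\[
y_t\le a_{ij}y_{ij}+b_iy_i+2(|\nabla u^k|+|\nabla g^k|)y,
\]
where $a_{ij}$ is the matrix in \eqref{graph} and the $b_i$ are smooth. So $\nabla w$ is bounded on bounded time intervals, and the standard quasilinear theory applies \cite{lieberman}. By the maximum principle, two $k$-flows that are ordered at one time remain ordered.

Let $\Sigma_t\subset\Omega\times\R$ be the graph of $w(\cdot,t)$ and $\sigma_t=\Hm^d\lfloor_{\Sigma_t}$. Let $\chi$ be the indicator function of $\{z<w(x,t)\}$, and let $\nu$ be the inner normal of this set. Regarding $u^k$ as a horizontal field, \eqref{graph} says that $\Sigma_t$ has the velocity $v=h+(u^k\cdot\nu+g^k)\nu$. Thus
\begin{equation}\label{identities}
\frac d{dt}\int\phi\,d\sigma_t=\int\phi_t+(\nabla\phi-\phi h)\cdot v\,d\sigma_t,\qquad
\nabla\chi=\nu\sigma_t,\qquad\partial_t\chi=-(v\cdot\nu)\sigma_t .
\end{equation}

Let $\rho=\rho_{Y,t_*-t}$ with $t<t_*$. Let $\phi\ge0$ be smooth on $\R^{d+1}\times\R$, with derivatives of polynomial growth. Then
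\begin{equation}\label{mono}
\begin{split}
\frac d{dt}\int_{\R^{d+1}}\phi\rho\,d\sigma_t\le\int_{\R^{d+1}}\rho\Big(&\phi_t-\dv_{\Sigma_t}\nabla\phi+(u^k\cdot\nu+g^k)\,\nu\cdot\nabla\phi\\
&+\phi|f^k|^2-\frac\phi2|h-\nabla^\perp\log\rho|^2\Big)d\sigma_t .
\end{split}
\end{equation}
For $f^k=0$ this follows from the weighted form of Huisken's formula \cite{huisken,ecker}, in which the last term has the factor $\phi$ instead of $\phi/2$. By \eqref{identities}, the additional velocity $e=(u^k\cdot\nu+g^k)\nu$ contributes $\rho\,e\cdot\nabla\phi-\phi\rho\,e\cdot(h-\nabla^\perp\log\rho)$. Young's inequality and $|e|^2\le2|f^k|^2$ then give \eqref{mono}.

Finally, for $A\subset\R^d$ and an interval $I$, the coarea formula gives
\begin{equation}\label{coarea}
0\le\sigma_t(A\times I)-\int_I\Hm^{d-1}(A\cap\{w=s\})\,ds\le|A\cap\{w\in I\}| .
\end{equation}

\subsection{Trace estimates and upper bound of the density}\mbox{}\\[0.2cm]
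For $p<d$ put $p^*=dp/(d-p)$ and $a=2d/p-2$. In case (A) we have $a/2=1-2/q\in(0,1)$.

\begin{lemma}\label{lem-trace}
Let $\sigma$ be a Radon measure on $\R^{d+1}$, $\psi\in C^1(\R^d)$, $X=(x,z)$ and $0<r\le1$.
\begin{enumerate}
\item If $\frac{2d}{d+1}\le p<d$, then
\[
\int_{\BB_r(X)}|\psi|^2d\sigma\le CD(\sigma)\,r^{d-a}\big(\|\nabla\psi\|_{L^p(B_{2r}(x))}+\|\psi\|_{L^{p^*}(B_{2r}(x))}\big)^2 .
\]
\item If $\psi_{x,r}$ denotes the mean of $\psi$ over $B_r(x)$, then
\[
\int_{\BB_r(X)}|\psi-\psi_{x,r}|^2d\sigma\le CD'(\sigma)\,r^{d-1/2}\|\nabla\psi\|^2_{L^d(B_{3r}(x))}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Theorem \ref{thm-mz} to $\sigma\lfloor_{\BB_r(X)}$ and to $|\psi|^2$ times a cut-off function. This bounds the left side by
\[
CD(\sigma)\int_{B_{2r}(x)}r|\psi||\nabla\psi|+|\psi|^2\,dy .
\]
Since $1/p+1/p^*\le1$, H\"older's inequality gives the claim.

(2) For $y\in B_r(x)$, the Poincar\'e inequality on dyadic balls gives
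\[
|\psi(y)-\psi_{x,r}|\le C\sum_{j\ge0}\|\nabla\psi\|_{L^d(B_{r_j}(y))},\qquad r_j=2^{1-j}r .
\]
A vertical cylinder of radius $r_j$ meets $\BB_r(X)$ in a set of measure at most $CD'(\sigma)\,r\,r_j^{d-3/2}$. By Fubini's theorem, the $j$-th term therefore has $L^d(\sigma\lfloor_{\BB_r(X)})$-norm at most
\[
C\big(D'(\sigma)\,r\,r_j^{d-3/2}\big)^{1/d}\|\nabla\psi\|_{L^d(B_{3r}(x))}.
\]
Sum over $j$ and apply H\"older's inequality.
\end{proof}

We pass from balls to the kernel $\rho_{Y,s}$, $s\le T+1$, by covering $\R^{d+1}$ with a lattice of balls $\BB_r(X_i)$ of radius $r=\min\{1,\sqrt s\}$. For every $m$,
\begin{equation}\label{cover}
\sum_i\big(1+|X_i-Y|/r\big)^m\sup_{\BB_r(X_i)}\rho_{Y,s}\le C_mr^{-d}.
\end{equation}

\begin{proposition}\label{prop-density}
In cases (A) and (B) there is a function $\bar D:[0,T]\to[1,\infty]$ with $\bar D\in L^m(0,T)$ for all $m<\infty$ and $\bar D^2F\in L^1(0,T)$, such that every $k$-flow satisfies
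\begin{equation}\label{density}
D(\sigma_t)\le CD(\sigma_{t_1})\bar D(t)\qquad\text{for }t_1\le t\le T .
\end{equation}
In case (C) every $k$-flow satisfies $D'(\sigma_t)\le CD(\sigma_{t_1})$. Neither $C$ nor $\bar D$ depends on $k$, $t_1$ or the flow.
\end{proposition}

\begin{proof}
\emph{Case (A).} By Lemma \ref{lem-trace}(1), \eqref{cover} and the Sobolev inequality,
\[
\int\rho_{Y,s}\,d\sigma_\tau\le CD(\sigma_\tau),\qquad\int\rho_{Y,s}|f^k|^2d\sigma_\tau\le Cs^{-a/2}F(\tau)D(\sigma_\tau).
\]
Conversely, $D(\sigma_t)\le C\sup_{Y,\,s\le1}\int\rho_{Y,s}\,d\sigma_t$. Put $y(t)=D(\sigma_t)$ for $t\ge t_1$ and $y(t)=0$ before. Integrating \eqref{mono} with $\phi=1$ and $t_*=t+s$ gives
\begin{equation}\label{volterra}
y\le C_0D(\sigma_{t_1})+\mathcal Ky,\qquad\mathcal Ky(t):=C_0\int_0^t(t-\tau)^{\frac2q-1}F(\tau)y(\tau)\,d\tau .
\end{equation}

Let $q/(q-2)<m<\infty$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, for every interval $I$,
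\[
\|\mathcal K(y\chi_I)\|_{L^m(0,T)}\le C_m\|F\|_{L^{q/2}(I)}\|y\|_{L^m(I)} .
\]
Divide $[0,T]$ into consecutive intervals $I_1,\dots,I_L$ with $C_m\|F\|_{L^{q/2}(I_l)}\le1/2$. The partial sums $S_J=\sum_{j\le J}\mathcal K^j1$ belong to $L^m$ and satisfy $S_J\le1+\mathcal KS_J$. Hence
\[
\|S_J\|_{L^m(I_l)}\le2T^{1/m}+\sum_{i<l}\|S_J\|_{L^m(I_i)} .
\]
By induction on $l$, the $S_J$ are bounded in $L^m(0,T)$ uniformly in $J$. So $\bar D:=\sum_{j\ge0}\mathcal K^j1$ lies in every $L^m$, and $\bar D^2F\in L^1$ because $q>2$.

The function $y$ is bounded, since the flow is smooth. Iterating \eqref{volterra} gives
\[
y\le C_0D(\sigma_{t_1})S_{J-1}+(\sup y)\,\mathcal K^J1 .
\]
The last term tends to zero wherever $\bar D$ is finite. This proves \eqref{density}.

\emph{Case (B).} Here $|f^k|^2\le CF$, so \eqref{volterra} holds with $q=2$. Gronwall's inequality gives \eqref{density} with $\bar D=1$.

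\emph{Case (C).} We let the centre of the kernel follow the local mean of $u^k$. This device is familiar for drifts in $BMO$ \cite{caffarelli-vasseur}. Fix $t$, $Y$ and $s\le1$, and let $Y(\tau)=(y(\tau),y_{d+1})$ solve
\[
\dot y=(u^k)_{y(\tau),r(\tau)},\qquad r(\tau)=\min\{1,\sqrt{t+s-\tau}\},\qquad Y(t)=Y .
\]
In the moving frame the transport term is $u^k-\dot y$. The means of $u^k$ over $B_r(x)$ and $B_r(y)$ differ by at most $C(1+|x-y|/r)\|\nabla u^k\|_{L^d(\Omega)}$. Thus \eqref{mono}, Lemma \ref{lem-trace}(2) and \eqref{cover} give
\[
\frac d{d\tau}\int\rho_{Y(\tau),t+s-\tau}\,d\sigma_\tau\le Cr(\tau)^{-1/2}F(\tau)D'(\sigma_\tau)\le Cs^{-1/4}F(\tau)D'(\sigma_\tau).
\]
Since $D'(\sigma_t)\le C\sup_{Y,\,s\le1}s^{1/4}\int\rho_{Y,s}\,d\sigma_t$, we obtain
\[
D'(\sigma_t)\le CD(\sigma_{t_1})+C\int_{t_1}^tF(\tau)D'(\sigma_\tau)\,d\tau .
\]
Gronwall's inequality finishes the proof.
\end{proof}

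In case (C) we set $\bar D=1$ from now on.

\subsection{Construction of the flow}\mbox{}\\[0.2cm]
If $U_0$ or its complement is null there is nothing to prove. Otherwise, approximate $U_0$ by smooth sets $E_k$, in $L^1$ and in perimeter. The perimeter measures then converge weakly. By choosing $E_k$ far enough along the approximating sequence, we can arrange that
\begin{equation}\label{initial}
\Hm^{d-1}(\partial E_k\cap B_r(x))\le CD_0r^{d-1}\qquad\text{for all }x\text{ and }\sqrt{\tau_k}\le r\le1 .
\end{equation}
Let $w^k_0$ be a smooth nondecreasing function of the signed distance to $\partial E_k$. We require that it increases strictly from $-k^3$ to $k^3$ across a layer around $\partial E_k$, and that it equals $k^3$ in the rest of $E_k$ and $-k^3$ in the rest of $\Omega$. We take the layer so thin that its volume tends to zero, and that all level sets $\{w^k_0=s\}$, $|s|<k^3$, satisfy \eqref{initial} and converge to $\partial^*U_0$ as measures, uniformly in $s$.

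Let $w^k$ be the $k$-flow starting from $w^k_0$. We attach the index $k$ to the associated objects and put $d\sigma^k=d\sigma^k_tdt$.

The integral of $|\nu^k\cdot e_{d+1}|$ over $\Sigma^k_t$ equals $|\Omega|=1$. Divide $(-k^3,k^3)$ into $k^2$ intervals of length $2k$, choose the best one, and translate it to $(-k,k)$. After this vertical translation,
\begin{equation}\label{vertical}
\int_0^k\!\int_{\{|z|<k\}}|\nu^k\cdot e_{d+1}|\,d\sigma^k_tdt\le\frac1k .
\end{equation}
By \eqref{coarea}, $\sigma^k_0\to\|\nabla\chi_{U_0}\|\times\Lm^1$. Also $\chi^k(\cdot,0)\to\chi_{U_0\times\R}$ in $L^1_{loc}$.

By \eqref{coarea} and \eqref{initial}, we have $\int\rho_{Y,s}\,d\sigma^k_0\le CD_0$ for $\tau_k\le s\le2$. Since $f^k=0$ up to time $\tau_k$, \eqref{mono} shows that unit balls have $\sigma^k_t$-measure at most $CD_0$ for $t\le\tau_k$, and that $D(\sigma^k_{\tau_k})\le CD_0$. We apply Proposition \ref{prop-density} with $t_1=\tau_k$. Together with Lemma \ref{lem-trace}, or the embedding into $L^\infty$ in case (B), it gives
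\begin{equation}\label{slab}
\int_Z|\psi|^2d\sigma^k_t\le C\bar D(t)\|\psi\|^2_{W^{1,p}(\Omega)}\qquad(\tau_k\le t\le T)
\end{equation}
for every $\psi\in C^1(\Omega)$ and every slab $Z=\Omega\times(s-1,s+1)$.

If $\eta=\eta(z)$ is a cut-off function, \eqref{identities} yields
\[
\frac d{dt}\int\eta^2d\sigma^k_t+\frac12\int\eta^2|h^k|^2d\sigma^k_t\le C\int|\eta'|^2+\eta^2|f^k|^2d\sigma^k_t\le C\bar DF .
\]
Therefore, uniformly in $k$ and $Z$,
\begin{equation}\label{energy}
\sup_{t\le T}\sigma^k_t(Z)+\int_0^T\!\!\int_Z|h^k|^2+|f^k|^2+|v^k|^2\,d\sigma^k\le C .
\end{equation}

\begin{proposition}\label{prop-limit}
There is a pair $(\mu_t,U_t)_{t\ge0}$ with properties (a) and (b) of Definition \ref{def} such that, along a subsequence, the following hold.
\begin{enumerate}
\item $\sigma^k_t\to\mu_t\times\Lm^1$ for a.e.\ $t$, and $\chi^k\to\chi_{U_t\times\R}$ in $C_{loc}([0,\infty);L^1_{loc})$. Moreover $\chi_{U_t}\in C^{1/2}_{loc}([0,\infty);L^1(\Omega))$.
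\item $\{\mu_t\}$ is an $L^2$-flow with velocity $v:=h+u^\perp+\theta^{-1}g\nu$.
\item $\partial_t\chi_{U_t}+v\cdot\nabla\chi_{U_t}=0$ in the sense of measures.
\item Brakke's inequality \eqref{brakke} holds with this $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} By \eqref{identities} and \eqref{energy}, the functions $t\mapsto\sigma^k_t(\phi)$ are bounded in $BV(0,T)$ for each $\phi\in C^1_c(\Omega\times\R)$. By Helly's theorem, a subsequence satisfies $\sigma^k_t\to\sigma_t$ for every $t\ge0$. We put $d\sigma=d\sigma_tdt$.

Similarly, $\chi^k$ is locally bounded in $L^\infty_tBV_X$ and in $C^{1/2}_tL^1_X$. So we may assume that it converges in $C_{loc}L^1_{loc}$. By \eqref{vertical} the limit $\chi$ is independent of $z$, and it defines $U_t$.

Fix a relatively compact open set $O\subset\Omega\times\R$ and let $e_k(t)=\int_O|h^k|^2d\sigma^k_t$. Suppose $e_k(t)$ is bounded along some subsequence. By Allard's compactness theorem \cite{allard}, $\sigma_t$ is then integral in $O$, and $\Sigma^k_t$ converges along that subsequence to the associated varifold. By Fatou's lemma, $\sigma_t$ is integral for a.e.\ $t$. Since $|\{e_k>M\}|\le C/M$, dominated convergence on the sets $\{e_k\le M\}$ shows that the varifolds converge also after integration in time. The first variation formula and \eqref{energy} now give $h^k\sigma^k\to h\sigma$, where $h\in L^2_{loc}(\sigma)$ is the mean curvature of $\sigma_t$.

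By \eqref{vertical}, $e_{d+1}$ is tangent to $\sigma_t$ almost everywhere. Since $h$ is normal \cite[Chapter 5]{brakke},
\[
\int\partial_z\phi\,d\sigma_t=-\int\phi\,h\cdot e_{d+1}\,d\sigma_t=0 .
\]
So, for a.e.\ $t$, $\sigma_t$ is the product of a measure on $\Omega$ with $\Lm^1$. That measure has approximate tangent planes with integer multiplicity almost everywhere. It is therefore integral, and its mean curvature is $h$.

Fix $0\le\eta\in C_c^\infty(\R)$ with $\int\eta=1$, and define $\mu_t(\phi)=\sigma_t(\phi(x)\eta(z))$ for all $t$. Then (1) and (a) hold.

\emph{Step 2: the lower order terms.} Inequality \eqref{slab} passes to $\mu_t$ and extends to $\psi\in W^{1,p}$. Thus $f\in L^2(\mu)$, and (b) follows. For $k\ge l$, both $f^k$ and $f^l$ vanish when $t\le\tau_k$, so
\[
\int_0^T\!\!\int_Z|f^k-f^l|^2d\sigma^k+\int_0^T\!\!\int_\Omega|f-f^l|^2d\mu\le C\int_0^T\bar D\big(\|f^k-f\|^2_{W^{1,p}}+\|f^l-f\|^2_{W^{1,p}}\big)dt .
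\]
The right side tends to zero as $k,l\to\infty$, by dominated convergence. Replacing $f^k$ by a fixed $f^l$, we deduce the following rule:
\begin{equation}\label{rule}
\begin{gathered}
\text{if $\Psi^k$ is locally bounded in $L^2(\sigma^k)$ and $\Psi^k\sigma^k\to\Psi\sigma$,}\\
\text{then $f^k\Psi^k\sigma^k\to f\Psi\sigma$.}
\end{gathered}
\end{equation}
Apply it to $\nu^k\otimes\nu^k$, and to $\nu^k$, for which $\nu^k\sigma^k=\nabla\chi^k\to\nabla\chi=\theta^{-1}\nu\sigma$. We get $v^k\sigma^k\to v\sigma$. For $\phi$ with compact support in space and time, \eqref{identities} and \eqref{energy} give $|\int\phi_t+\nabla\phi\cdot v^k\,d\sigma^k|\le C\|\phi\|_\infty$. This proves (2).

\emph{Step 3: proof of (3).} The argument follows \cite{mr08,stuvard-tonegawa,tashiro}. We regard $\chi$ as a function on $\Omega\times(0,T)$. By \eqref{identities} and \eqref{energy}, its space-time gradient $D\chi$ is absolutely continuous with respect to $\mu$. By (2), $m:=\partial_t\mu+\dv(v\mu)$ is a finite signed measure.

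We use De Giorgi's structure theorem and differentiate with respect to $|D\chi|$. At $|D\chi|$-a.e.\ point $\xi$, the blow-ups of $\mu$ and $v\mu$ converge to $c\,\Hm^d\lfloor_\Pi$ and $c\,v(\xi)\Hm^d\lfloor_\Pi$, where $c>0$ and $\Pi$ is the hyperplane orthogonal to $D\chi/|D\chi|(\xi)$. Moreover $|m|(\BB_r(\xi))=O(r^d)$. Testing $m$ with $r^{1-d}\phi((\cdot-\xi)/r)$ and letting $r\to0$ gives
\[
\int_\Pi D\phi\cdot(v(\xi),1)\,d\Hm^d=0\qquad\text{for all }\phi\in C^1_c .
\]
Hence $(v(\xi),1)\in\Pi$, which is (3).

\emph{Step 4: proof of (4).} Use $\phi(x,t)\eta(z)$ in \eqref{identities} and integrate over $(t_1,t_2)$. All terms converge except the one containing $h^k\cdot v^k$. Put
\[
b^k=h^k+g^k\nu^k=v^k-(u^k)^\perp,\qquad b=h+\theta^{-1}g\nu=v-u^\perp .
\]
Then $h^k\cdot v^k=h^k\cdot u^k+|b^k|^2-g^k\nu^k\cdot b^k$, and \eqref{identities} gives
\[
(\nu^k\cdot b^k)\sigma^k=-\partial_t\chi^k-u^k\cdot\nabla\chi^k .
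\]
By \eqref{rule} and (3), the right side converges to $(v-u)\cdot\nabla\chi=\theta^{-1}(\nu\cdot b)\sigma$. We apply \eqref{rule} once more and use the lower semicontinuity of the $L^2$-norm for $b^k$. Integrating over $t_1<t<t_2$, we find
\[
\liminf_{k\to\infty}\int\phi\eta\,h^k\cdot v^k\,d\sigma^k\ge\int\phi\big(h\cdot u+|b|^2-\theta^{-1}g\,\nu\cdot b\big)d\mu=\int\phi\,h\cdot v\,d\mu .
\]
This is the inequality needed for \eqref{brakke}.
\end{proof}

\subsection{Typical points of the phase boundary}\mbox{}\\[0.2cm]
It remains to remove the factor $\theta^{-1}$. This is trivial in case (C), so we assume (A) or (B). In case (B) we now replace $p$ by an exponent slightly below $d$, keeping $F$ and $\bar D$. In both cases we then have $0<a<2$ and $a\le d-1$. Moreover, by \eqref{density}, for a.e.\ $t$,
\begin{equation}\label{limitdensity}
D(\mu_t\times\Lm^1)\le C\bar D(t).
\end{equation}

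\begin{lemma}\label{lem-typical}
For a.e.\ $t_0\in(0,T)$ and $\Hm^{d-1}$-a.e.\ $x_0\in\partial^*U_{t_0}$ the following hold as $r\to0$. We use Euclidean coordinates with $x_0=0$ and $\nu(x_0,t_0)=e_d$. We write $P_r=B_r\times(t_0,t_0+r^2)$, and $f_0=(u_0,g_0)$ and $v_0$ for the values at $(x_0,t_0)$.
\begin{enumerate}
\item[(P1)] $\sigma^k_{t_0}\to\mu_{t_0}\times\Lm^1$, and $\int_{t_0}^{t_0+s}\bar D^2F\,dt\le Ms$ for some $M$ and all $0<s<T-t_0$.
\item[(P2)] There is a quadratic form $Q$ on $\R^{d-1}$ with $h(x_0,t_0)=(\Delta Q)e_d$ and
\[
\int_{B_r}|x_d-Q(x')|\,d\mu_{t_0}=o(r^{d+1}).
\]
\item[(P3)] $\int_{P_r}|v-v_0|\,d\mu=o(r^{d+1})$, and $\sup_{t_0\le t\le t_0+r^2}|B_r\cap(U_t\triangle\{x_d>0\})|=o(r^d)$.
\item[(P4)] $\displaystyle\int_{t_0}^{t_0+r^2}\bar D\,\big(\|\nabla f\|_{L^p(B_r)}+\|f-f_0\|_{L^{p^*}(B_r)}\big)^2dt=o(r^{2+a})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (P2) is Lemma \ref{lem-height}. Let $I_M$ be the set of times $t_0$ such that the integral of $\bar D^2F$ over $(t_0-s,t_0+s)\cap(0,T)$ is at most $Ms$ for all $s>0$. The union of the sets $I_M$ has full measure, which gives (P1).

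Let $P'_r(x_0,t_0)$ be the parabolic ball of radius $r\le1$ in $\Omega\times(0,T)$. For $t_0\in I_M$, \eqref{limitdensity} gives $\int_{P'_r}\bar D\,d\mu\le CMr^{d+1}$. By Vitali's covering lemma in the parabolic metric, every finite measure $m$ satisfies
\[
\mu\Big(\Big\{(x,t):t\in I_M,\ \limsup_{r\to0}\frac{m(P'_r(x,t))}{r^{d+1}}>\delta\Big\}\Big)\le\frac{CM}\delta\,m(\Omega\times(0,T)).
\]
Note that $\int\bar D|f|^2d\mu\le C\int\bar D^2F\,dt<\infty$. The usual approximation by continuous functions now gives, $\mu$-a.e., the first part of (P3) and
\begin{equation}\label{lebesgue}
\int_{P_r}\bar D|f-f_0|^2d\mu=o(r^{d+1}).
\end{equation}
By Proposition \ref{prop-limit}(3), for $t_0\le t\le t_0+r^2$,
\[
|B_r\cap(U_t\triangle U_{t_0})|\le\int_{P_r}|v|\,d\mu=O(r^{d+1}).
\]
Since $x_0\in\partial^*U_{t_0}$, the second part of (P3) follows.

The measure $dm=\bar D^2F^{1-p/2}|\nabla f|^p\,dxdt$ is finite. It is the sum of a measure with bounded density and a measure of arbitrarily small mass. Hence $m(P_r)=o(r^{d+1})$ at $\mu$-a.e.\ point. We claim that
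\begin{equation}\label{gradient}
\int_{t_0}^{t_0+r^2}\bar D^2\|\nabla f\|^2_{L^p(B_r)}\,dt=o(r^{2+a}).
\end{equation}
If $p\le2$, the left side is at most $m(P_r)$, and $d+1\ge2+a$. If $p>2$, H\"older's inequality bounds it by $m(P_r)^{2/p}(Mr^2)^{1-2/p}=o(r^{2+2(d-1)/p})$, and $2(d-1)/p\ge a$.

Let $\bar f(t)$ be the mean of $f(\cdot,t)$ over $B_{2r}$. By (P3) and the relative isoperimetric inequality, $\mu_t(B_r)\ge cr^{d-1}$ for $t_0\le t\le t_0+r^2$ and small $r$. Apply Lemma \ref{lem-trace}(1) to $f-\bar f$ and $\mu_t\times\Lm^1$, and use the Sobolev--Poincar\'e inequality. This gives
\[
|\bar f-f_0|^2\le Cr^{1-d}\int_{B_r}|f-f_0|^2d\mu_t+C\bar Dr^{-a}\|\nabla f\|^2_{L^p(B_{2r})}.
\]
We also have $\|f-f_0\|^2_{L^{p^*}(B_r)}\le C\|\nabla f\|^2_{L^p(B_{2r})}+Cr^a|\bar f-f_0|^2$. So (P4) follows from \eqref{lebesgue} and \eqref{gradient}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-exist}}\mbox{}\\[0.2cm]
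The remaining step is the following.

\begin{proposition}\label{prop-law}
At every point as in Lemma \ref{lem-typical},
\[
v_0\cdot e_d=\beta:=\Delta Q+u_0\cdot e_d+g_0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: rescaling.} For small $\lambda>0$ we pass to the variables $(X/\lambda,(t-t_0)/\lambda^2)$ and keep the same symbols for the rescaled sets and measures. In this proof $o(\cdot)$ refers to $\lambda\to0$, and constants are independent of $\lambda$. A $k$-flow becomes a periodic graph with velocity $h+\lambda(\tilde u\cdot\nu+\tilde g)\nu$, where
\[
\tilde f(x,t)=(\tilde u,\tilde g)(x,t)=f^k(\lambda x,t_0+\lambda^2t).
\]
Put $\tilde D(t)=\bar D(t_0+\lambda^2t)$, $N=2d+10$, and
\[
G_R(t)=\big(\|\nabla\tilde f\|_{L^p(B_R)}+\|\tilde f-f_0\|_{L^{p^*}(B_R)}\big)^2,\qquad
\mathcal N(t)=\tilde D(t)\sum_{R=1}^\infty R^{-8}G_R(t).
\]
We choose $k=k(\lambda)$ so large that $\tau_k<t_0$ and
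\begin{gather}
\int_0^1\mathcal N\,dt=o(1),\label{c1}\\
\sup_{|s|\le1/\lambda}\int\jp x^{-N}e^{-|z-s|}\,|x_d-\lambda Q(x')|\,d\sigma^k_0=o(\lambda),\label{c2}\\
\sup_{0\le t\le1}\int_{\BB_{1/\lambda}}|\chi^k-\chi_{U_t\times\R}|\,dX=o(\lambda).\label{c3}
\end{gather}
To see that this is possible, note that for fixed $\lambda$ the left sides converge as $k\to\infty$. The third tends to zero. So it suffices to check \eqref{c1} and \eqref{c2} with $f$ in place of $f^k$ and with the limit measure.

By (P4), $\int_0^1\tilde DG_R\,dt\to0$ for each $R$. This integral is at most $CR^6$: use (P4) when $\lambda R$ is small, and (P1) and periodicity otherwise. Dominated convergence gives \eqref{c1}. In the same way, by (P2) and periodicity, $\lambda^{-1}\int_{B_R}|x_d-\lambda Q|\,d\mu_0$ tends to zero for each $R$ and is at most $CR^{d+2}$. This gives \eqref{c2}.

Call a $k$-flow \emph{admissible} if, in the original variables, $D(\sigma_t)\le C\bar D(t)$ on the time interval considered. The flow $w^k$ is admissible. By Lemma \ref{lem-trace}(1) and \eqref{cover}, an admissible flow satisfies
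\begin{equation}\label{gauss}
\begin{gathered}
\int\jp x^2\rho_{Y,s}\,d\sigma_t\le C\jp y^2\tilde D(t),\\
\int\jp x^2\rho_{Y,s}|\tilde f-f_0|^2d\sigma_t\le C\jp y^{10}s^{-a/2}\mathcal N(t)
\end{gathered}
\end{equation}
for $Y=(y,y_{d+1})$, $0<s\le2$ and $t\le1$.

Define
\[
\zeta(x,t)=x_d-\lambda\big(Q(x')+\beta t\big).
\]
Along any rescaled $k$-flow,
\[
\begin{split}
&\zeta_t-\dv_{\Sigma_t}\nabla\zeta+\lambda(\tilde u\cdot\nu+\tilde g)\,\nu\cdot\nabla\zeta\\
&\qquad=\lambda\big[-\beta+\Delta Q-\nabla^2Q(\nu,\nu)+(\tilde u\cdot\nu+\tilde g)(\nu\cdot e_d-\lambda\,\nu\cdot\nabla Q)\big].
\end{split}
\]
By the choice of $\beta$, the bracket vanishes when $\nu=e_d$, $\tilde f=f_0$ and $\lambda=0$. We use $\phi=(\zeta^2+\kappa^2)^{1/2}$, a convex function of $\zeta$, in \eqref{mono} and let $\kappa\to0$. Since $|\zeta|\le C\jp x^2$, we obtain, for $\rho=\rho_{Y,t_*-t}$ and $s_1<s_2<t_*$,
\begin{equation}\label{master}
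\int|\zeta|\rho\,d\sigma_t\Big|_{s_1}^{s_2}\le C\lambda\int_{s_1}^{s_2}\!\!\int\rho\Big(|\nu-e_d|+|\tilde f-f_0|+\lambda\jp x^2\big(1+|\tilde f-f_0|^2\big)\Big)d\sigma_tdt .
\end{equation}

\emph{Step 2: a pointwise height bound.} Let $0<\delta<1/4$ and $\tau\in(\delta,2\delta)$, and let $Y\in\Sigma^k_\tau$ with $|y_{d+1}|\le1/\lambda$. We apply \eqref{master} to $w^k$ with $t_*=\tau$, $s_1=0$ and $s_2\uparrow\tau$. Note that
\[
\rho_{Y,\tau}\le C_\delta\jp y^N\jp x^{-N}e^{-|z-y_{d+1}|}.
\]
Using \eqref{c2}, \eqref{gauss} and (P1), we find
\[
|\zeta(y,\tau)|\le\lambda\jp y^N\Big(C_\delta\,o(1)+C\delta+C\int_0^\tau(\tau-t)^{-a/2}\mathcal N(t)\,dt\Big).
\]
Since $a<2$, the mean of the last integral over $\tau\in(\delta,2\delta)$ is at most $C\delta^{-1}\int_0^1\mathcal N\,dt$. Let $\delta\to0$ sufficiently slowly as $\lambda\to0$. We obtain $\tau=\tau(\lambda)\to0$ and $\epsilon=\epsilon(\lambda)\to0$, with $\epsilon\ge\lambda$, such that
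\begin{equation}\label{height}
|\zeta|\le\epsilon\lambda\jp x^N\qquad\text{on }\Sigma^k_\tau\cap\{|z|\le1/\lambda\}.
\end{equation}

\emph{Step 3: a barrier with one sheet.} The function $\psi(x)=\zeta(x,\tau)-\epsilon\lambda\jp x^N$ is a polynomial of degree $N$, and it converges to $x_d$ in $C^1_{loc}$. Let $O$ be the component of $\{\psi>0\}$ that contains $e_d$. For each $R$ and all small $\lambda$, it contains $B_R\cap\{\psi>0\}$. On $O$ we have $\lambda^2\jp x^N\le C\jp x^2$, so $O\subset B_{1/(4\lambda)}$ and the periodic translates of $O$ are disjoint.

By \eqref{height}, the connected set $O\times[-1/\lambda,1/\lambda]$ does not meet $\Sigma^k_\tau$. By (P3) and \eqref{c3}, it lies below the graph. Thus $w^k(\cdot,\tau)>1/\lambda$ on $O$.

Let $m_0=\min\{-1/\lambda,\min w^k(\cdot,\tau)\}$. Choose a smooth function $\Phi$ that equals $m_0$ on $(-\infty,\epsilon\lambda/2]$, equals $1/\lambda$ on $[\epsilon\lambda,\infty)$, and increases strictly in between. Define a smooth periodic function by $\Phi(\psi)$ on $O$ and by $m_0$ off the translates of $O$. Let $\underline w$ be the $k$-flow that starts from it at time $\tau$. By comparison,
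\begin{equation}\label{order}
\underline\chi\le\chi^k\qquad\text{for }t\ge\tau .
\end{equation}

In each period cell, the level sets $\{\underline w(\cdot,\tau)=s\}$, $m_0<s<1/\lambda$, lie in algebraic hypersurfaces of degree $N$. By Crofton's formula their density ratios are bounded in terms of $d$. So \eqref{coarea} and Proposition \ref{prop-density} show that $\underline w$ is admissible.

From now on let $\rho=\rho_{0,2-t}$. On $\underline\Sigma_\tau\cap\BB_{1/(2\lambda)}$ we have $0<\psi<\epsilon\lambda$, and hence $|\zeta|\le2\epsilon\lambda\jp x^N$. Outside this ball $\rho$ is exponentially small. With \eqref{coarea} and the $C^1_{loc}$ convergence of $\psi$, this gives
\begin{equation}\label{start}
\int|\zeta|\rho\,d\underline\sigma_\tau=o(\lambda),\qquad\int\rho\,d\underline\sigma_\tau\to1,\qquad\underline\chi(\cdot,\tau)\to\chi_{\{x_d>0\}}\ \text{ in }L^1_{loc}.
\end{equation}

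\emph{Step 4: the barrier follows $\{\zeta=0\}$.} All estimates in this step are uniform in $t\in[\tau,1]$. By \eqref{mono} with $\phi=1$, together with \eqref{c1}, \eqref{gauss} and \eqref{start},
\begin{equation}\label{mass}
\int\rho\,d\underline\sigma_t+\frac12\int_\tau^t\!\!\int\rho\,|h-\nabla^\perp\log\rho|^2d\underline\sigma_sds\le1+o(1).
\end{equation}
In particular, the velocity of the barrier is bounded in $L^2(d\underline\sigma_tdt)$ on compact sets.

Using $|\nu-e_d|\le2$ in \eqref{master} gives $\int|\zeta|\rho\,d\underline\sigma_t\le C\lambda$. Hence $\underline\sigma_t(K)\to0$ for every compact $K\subset\{x_d\ne0\}$. By \eqref{identities} and the Cauchy--Schwarz inequality, $\int_K|\underline\chi(\cdot,t)-\underline\chi(\cdot,\tau)|\,dX\to0$. Therefore $\underline\chi(\cdot,t)\to\chi_{\{x_d>0\}}$ in $L^1_{loc}$.

Since $\int_{\{x_d>0\}}\partial_{x_d}\rho\,dX=-1$, it follows from \eqref{identities} and \eqref{mass} that
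\[
\frac12\int\rho\,|\nu-e_d|^2d\underline\sigma_t=\int\rho\,d\underline\sigma_t+\int\underline\chi\,\partial_{x_d}\rho\,dX=o(1).
\]
We insert this into \eqref{master} and use \eqref{c1} and \eqref{gauss} for the other terms. The result is
\begin{equation}\label{close}
\int|\zeta|\rho\,d\underline\sigma_t=o(\lambda).
\end{equation}

To turn this into a volume estimate, let
\[
K_j=\{|x'|<1,\ |z|<1,\ j<\zeta<j+1\}\qquad(j=0,1).
\]
Integration by parts along lines parallel to $e_d$ gives
\[
\int_{K_0}(1-\underline\chi)\,dX\le2\int_{K_1}(1-\underline\chi)\,dX+C\int|\zeta|\rho\,d\underline\sigma_t .
\]
The integral over $K_1$ tends to zero. By the relative isoperimetric inequality it is therefore at most $C\underline\sigma_t(K_1)\le C\int|\zeta|\rho\,d\underline\sigma_t$. From \eqref{close} and \eqref{order} we conclude that $\int_{K_0}(1-\chi^k)\,dX=o(\lambda)$.

\emph{Step 5: conclusion.} The function $-w^k$ solves \eqref{graph} with $-g^k$ in place of $g^k$. So Steps 3 and 4 apply to the complementary phase as well, with $-e_d$ and $-\zeta$ in place of $e_d$ and $\zeta$. Together with \eqref{c3}, this gives
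\[
\sup_{1/2\le t\le1}\big|B_{1/2}\cap(U_t\triangle\{\zeta(\cdot,t)>0\})\big|=o(\lambda).
\]
Take $\phi\in C^1_c(B_{1/2})$ with $\int_{\{x_d=0\}}\phi\,d\Hm^{d-1}=1$. Then
\[
\int_{U_1}\phi\,dx-\int_{U_{1/2}}\phi\,dx=-\frac\lambda2\beta+o(\lambda).
\]
On the other hand, by Proposition \ref{prop-limit}(3) and (P3), the left side equals
\[
-\lambda\int_{1/2}^1\!\int\phi\,v_0\cdot d\nabla\chi_{U_t}\,dt+o(\lambda)=-\frac\lambda2\,v_0\cdot e_d+o(\lambda).
\]
Hence $v_0\cdot e_d=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
By the definition of $v$ and by (P2), at almost every point of the phase boundary
\[
v_0\cdot e_d=\Delta Q+u_0\cdot e_d+g_0/\theta .
\]
Proposition \ref{prop-law} therefore gives $g(1-1/\theta)=0$ there. This is (2), and it shows that $v=h+u^\perp+g\nu$ holds $\mu$-a.e. Conditions (a)--(d) and property (1) now follow from Proposition \ref{prop-limit}. Property (3) follows from \eqref{limitdensity}.
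\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}\label{sec-sharp}\mbox{}\\[0.2cm]
Let $g=0$. We first record a weak--strong uniqueness statement of a known type (compare \cite{ilmanen94,fhls}).

\begin{lemma}\label{lem-unique}
Let $u$ be smooth on $\Omega\times[0,T']$ and let $M_t=\partial A_t$ be a smooth solution of \eqref{mcf}. If $(\mu_t,U_t)$ satisfies (a)--(c) and $U_0=A_0$, then $\spt\mu_t\subset M_t$ and $U_t=A_t$ for all $t\in[0,T']$.
\end{lemma}

\begin{proof}
Let $r$ be the signed distance to $M_t$, positive in $A_t$. Choose a smooth $\phi$ that equals $r^2$ near $M_t$ and is positive off $M_t$. Write $S=T_x\mu_t$. By \eqref{brakke},
\[
\mu_t(\phi)\le\int_0^t\!\!\int\phi_t-\dv_S\nabla\phi+u^\perp\cdot\nabla\phi+\tfrac14\phi|u|^2\,d\mu .
\]
Near $M_t$ we have $r_t-\Delta r+u\cdot\nabla r=O(|r|)$. Since $\nabla^2r\,\nabla r=0$, we also have
\[
|\dv_S\nabla r-\Delta r|+|(u-u^\perp)\cdot\nabla r|\le C|S\nabla r| .
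\]
So the integrand is at most $Cr^2+C|r||S\nabla r|-2|S\nabla r|^2\le C\phi$ there. Away from $M_t$ the bound $C\phi$ is trivial.

Gronwall's inequality gives $\mu_t(\phi)=0$. Hence $\chi_{U_t}$ is constant on each component of $\Omega\setminus M_t$, and continuity in $L^1$ determines the constants.
\end{proof}

The next lemma provides hypersurfaces of arbitrarily large area whose mean curvature is balanced by a uniformly smooth field.

\begin{lemma}\label{lem-spiral}
There are closed hypersurfaces $M^\epsilon=\partial A^\epsilon\subset B_{10}\subset\R^d$ and vector fields $Y^\epsilon,Z^\epsilon\in C_c^\infty(B_{10};\R^d)$, all smooth in $\epsilon\in(0,1]$, with the following properties.
\begin{enumerate}
\item $\Hm^{d-1}(M^\epsilon)\to\infty$ as $\epsilon\to0$.
\item The normal velocity of the family $\epsilon\mapsto M^\epsilon$ is $(Y^\epsilon)^\perp$.
\item $h_{M^\epsilon}=-(Z^\epsilon)^\perp$ and $\sup_\epsilon\|Z^\epsilon\|_{C^1}<\infty$.
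\end{enumerate}
\end{lemma}

\begin{proof}
In the half-plane $\{(\xi_1,\xi_2):\xi_1>0\}$ use polar coordinates $(\varrho,\vartheta)$ centred at $(5,0)$. Let $G\Subset\{\varrho<4\}$ be a smooth domain that coincides with a half-disc in $\{\varrho<3\}$. Fix $0\le\omega\in C_c^\infty((1,2))$ with $\omega(3/2)>0$. Let $\Gamma^\epsilon$ be the image of $\partial G$ under the diffeomorphism
\[
(\varrho,\vartheta)\mapsto\Big(\varrho,\ \vartheta+\int_\varrho^\infty\frac{\omega(s)}{(s-3/2)^2+\epsilon}\,ds\Big).
\]
This map is a rotation for $\varrho\le1$ and the identity for $\varrho\ge2$. The total angle tends to infinity as $\epsilon\to0$, and so does the length of $\Gamma^\epsilon$.

In the annulus $1<\varrho<2$, the curve $\Gamma^\epsilon$ is tangent to
\[
\big((\varrho-3/2)^2+\epsilon\big)e_\varrho-\varrho\,\omega(\varrho)e_\vartheta .
\]
This field has no zero there, \emph{even for $\epsilon=0$}. Let $\mathbf t^\epsilon$ be its normalization. Then $(\mathbf t^\epsilon\cdot\nabla)\mathbf t^\epsilon$ is smooth uniformly in $\epsilon\in[0,1]$. It has compact support in the annulus, and there it restricts to the curvature vector of $\Gamma^\epsilon$. Outside the annulus, $\Gamma^\epsilon$ is straight in $\{\varrho<3\}$ and independent of $\epsilon$ in $\{\varrho\ge2\}$. So the curvature vector $\kappa^\epsilon$ of $\Gamma^\epsilon$ extends to a field supported in $\{\varrho\le9/2\}$ that is bounded in $C^1$ uniformly in $\epsilon$.

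Put $M^\epsilon=\{x:(|x'|,x_d)\in\Gamma^\epsilon\}$. Its mean curvature vector is $\kappa^\epsilon-(d-2)e_1^\perp/\xi_1$, rotated about the axis. This gives $Z^\epsilon$, after cutting off $e_1/\xi_1$ outside $\{\varrho\le4\}$. For $Y^\epsilon$ we take the generator of the family of diffeomorphisms, rotated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
If \eqref{range} fails, we are in at least one of three cases.

\emph{Case 1: $d/p+2/q>2$ or $(p,q)=(d/2,\infty)$.} Choose a smooth function $\epsilon(s)\in(0,1]$, $s\ge0$, that decreases to $0$ so slowly that $|\epsilon'(s)|\,\|Y^{\epsilon(s)}\|_{C^1}\le1$. Choose $s_j\ge0$ with $s_{j+1}\ge s_j+1$ such that $\Hm^{d-1}(M^{\epsilon(s)})\ge e^{(d+1)j}$ for $s\ge s_j$. For small $\kappa>0$ put
\[
R(s)=\kappa\sum_{j\ge1}\frac{e^{-j}}{\cosh(s-s_j)} .
\]
Then $0<R\le\kappa$, $|R'|\le R$, $R(s)\to0$ as $s\to\infty$, and $\int_0^\infty R^\gamma ds\le C_\gamma\kappa^\gamma$ for every $\gamma>0$.

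Define the time variable by $t=\int_0^sR^2$. It runs through $[0,T^*)$, and $T^*<T$ if $\kappa$ is small. Let $\xi\in C_c^\infty(B_{10};\R^d)$ satisfy $\xi(y)=y$ on $B_9$. Set $M_t=R(s)M^{\epsilon(s)}$ and
\[
u(x,t)=\frac1R\Big(\frac{R'}R\,\xi+\epsilon'Y^\epsilon+Z^\epsilon\Big)\Big(\frac xR\Big)\quad(t<T^*),\qquad u=0\quad(t\ge T^*).
\]
For small $\kappa$ these objects are supported in one period cell. By Lemma \ref{lem-spiral}, $M_t$ is a smooth solution of $v=h+u^\perp$ on $[0,T^*)$. The field $u$ is smooth except at $(0,T^*)$, and
\[
\|u(\cdot,t)\|_{W^{1,p}}\le CR^{d/p-2}.
\]
If $q=\infty$, then $p\le d/2$ and the right side is at most $C\kappa^{d/p-2}$. If $q<\infty$, put $\gamma=q(d/p+2/q-2)>0$. Then
\[
\int_0^{T^*}\|u\|^q_{W^{1,p}}\,dt\le C\int_0^\infty R^\gamma ds\le C\kappa^\gamma .
\]
On the other hand,
\[
\int_0^{T^*}\Hm^{d-1}(M_t)\,dt=\int_0^\infty R^{d+1}\Hm^{d-1}(M^{\epsilon(s)})\,ds=\infty ,
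\]
because each interval $[s_j,s_j+1]$ contributes at least $c\kappa^{d+1}$. By Lemma \ref{lem-unique}, any pair satisfying (a)--(c) has $\partial^*U_t=M_t$ for $t<T^*$. It cannot satisfy (a) and (b) on $[0,T]$.

\emph{Case 2: $d=2$ and $p<4/3$.} Put $\gamma=3-2/p\in[1,3/2)$. Take $T^*<\min\{T,1/10\}$, $m\ge1/(3-2\gamma)$ and $R(t)=(T^*-t)^m$. Let $\eta\in C_c^\infty((-2,2);[0,1])$ equal $1$ on $[-1,1]$. For $t<T^*$ define
\[
\psi(x_1,t)=R^\gamma\eta(x_1/R),\qquad u=\Big(\psi_t-\frac{\psi_{x_1x_1}}{1+\psi_{x_1}^2}\Big)\eta(x_2/R)\,e_2 ,
\]
and put $u=0$ afterwards. The sets $A_t=\{\psi<x_2<1/2\}$ form a smooth solution for $t<T^*$.

Since $|\nabla u|\le CR^{\gamma-3}$ and $u$ is supported in a square of side $4R$, we have $u\in L^\infty_tW^{1,p}_x$. However, $\int_{M_t}|h|^2d\Hm^1\ge cR^{2\gamma-3}$, which is not integrable in $t$. By Lemma \ref{lem-unique} and Theorem \ref{thm-menne}(1), any pair satisfying (a)--(c) has $\mu_t\ge\Hm^1\lfloor_{M_t}$ and the same mean curvature as $M_t$, for a.e.\ $t<T^*$. This contradicts $h\in L^2(\mu)$.

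\emph{Case 3: $q<2$.} Let $U_0=\{0<x_d<1/2\}$ and $T^*<T$. Put $u=(T^*-t)^{-1/2}e_d$ for $t<T^*$ and $u=0$ afterwards. By Lemma \ref{lem-unique}, $U_t$ is a translate of $U_0$ for $t<T^*$. Hence $u^\perp\notin L^2(\mu)$.
\end{proof}

\begin{remark}
In Cases 2 and 3 the area stays bounded. What fails there is the square integrability required by Brakke flows and $L^2$-flows.
\end{remark}

\section{Appendix}

\subsection{Meyers--Ziemer inequality}\mbox{}\\[0.2cm]
We use the inequality only with exponent one.

\begin{theorem}[\cite{meyers-ziemer}]\label{thm-mz}
Let $\sigma$ be a Radon measure on $\R^{d+1}$ with $\sigma(\BB_r(X))\le Dr^d$ for all $X$ and all $r>0$. Then
\[
\int|\phi|\,d\sigma\le C(d)\,D\int|\nabla\phi|\,dX\qquad\text{for all }\phi\in C^1_c(\R^{d+1}).
\]
\end{theorem}

\subsection{Second order structure of integral varifolds}\mbox{}\\[0.2cm]
Let $n=d-1$, and let $\mu$ be an $n$-integral measure on $\R^d$ with generalized mean curvature $h\in L^2_{loc}(\mu)$. The following is contained in Theorems 1 and 2 of the introduction of \cite{menne}.

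\begin{theorem}[Menne]\label{thm-menne}
\mbox{}
\begin{enumerate}
\item The measure $\mu$ is carried by countably many $C^2$ hypersurfaces. On each of them, $h$ agrees $\mu$-a.e.\ with the classical mean curvature.
\item For $\mu$-a.e.\ $x_0$, we have $\int_{B_r(x_0)}|T_x\mu-T_{x_0}\mu|^2d\mu(x)=O(r^{n+2})$ as $r\to0$.
\end{enumerate}
\end{theorem}

We also need the following consequence of the Sobolev inequality on varifolds \cite[Section 7]{allard}, \cite{michael-simon}. For $\phi\in C^1_c(\R^d)$,
\begin{equation}\label{sobolev}
\int|\phi|\,d\mu\le C\mu(\{\phi\ne0\})^{1/n}\int|T_x\mu(\nabla\phi)|+|h||\phi|\,d\mu .
\end{equation}
Height decay of the next kind is well known; see \cite{schatzle09}. We derive the form used above.

\begin{lemma}\label{lem-height}
For $\mu$-a.e.\ $x_0$, in coordinates with $x_0=0$ and $T_{x_0}\mu=\{x_d=0\}$, there is a quadratic form $Q$ on $\R^n$ with $h(x_0)=(\Delta Q)e_d$ and
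\[
\int_{B_r}|x_d-Q(x')|\,d\mu=o(r^{n+2}).
\]
\end{lemma}

\begin{proof}
Almost every $x_0$ lies on a hypersurface $M$ from Theorem \ref{thm-menne}(1), has the same tangent plane and mean curvature as $M$, and satisfies Theorem \ref{thm-menne}(2) together with
\[
\mu(B_r\setminus M)=o(r^n),\qquad\int_{B_r}1+|h|\,d\mu=O(r^n).
\]
Write $M$ locally as the graph of $\psi\in C^2$, and let $Q$ be the second order Taylor polynomial of $\psi$ at $0$. Put $\zeta=x_d-\psi(x')$ and $m(r)=\int_{B_r}|\zeta|\,d\mu$. On $B_{2r}$ we have $|\zeta|\le Cr$ and $|T_x\mu(\nabla\zeta)|\le|T_x\mu-T_0\mu|+Cr$.

Apply \eqref{sobolev} to $\zeta$ times a cut-off function. Since $\zeta=0$ on $M$, we get
\[
m(r)\le C\mu(B_{2r}\setminus M)^{1/n}\big(r^{-1}m(2r)+r^{n+1}\big)=o(1)\big(m(2r)+r^{n+2}\big).
\]
Iterating over dyadic scales shows first that $r^{-n-2}m(r)$ is bounded, and then that it tends to zero. Since $\psi-Q=o(|x'|^2)$, the lemma follows.
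\end{proof}

\end{document}
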